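\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{The eigenvalue region of stochastic matrices\\ with a given stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(D(w)\) be the eigenvalue region of the stochastic matrices with stationary
distribution \(w\). For uniform \(w\) this is the region of the Perfect--Mirsky problem.
We determine its distance from the unit circle asymptotically, in almost every
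direction, with an error that is uniform in \(w\) and in the order of the matrices.
The optimum is approached by cutting a circle into arcs proportional to some of the
weights and rotating it. The distance is \(n^{-3+o(1)}\), where \(n\) is the maximum of
\((\sum_S w_i)^2/\sum_S w_i^2\) over sets \(S\) of states. We also prove that the slope of
\(D(w)\) at \(1\) is asymptotic to \(n/\pi\). This is the Dmitriev--Dynkin bound for a
prescribed stationary distribution, with its sharp constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

A square matrix \(A\) is stochastic if it is nonnegative and has row sums one. A vector
\(w\) with positive entries is stationary for \(A\) if \(w^\top A=w^\top\). We call the indices
states and the entries of \(w\) weights. It will be convenient to leave \(w\) unnormalised.
The doubly stochastic matrices are those for which equal weights are stationary.

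Cut a circle of length seven into arcs of lengths \(1,2,2,2\), and turn it through two
units. Record which fraction of each arc lands in each of the original arcs. The result is
\[
 \begin{pmatrix}
 0&1&0&0\\ 0&0&1&0\\ 0&0&0&1\\ \frac12&\frac12&0&0
 \end{pmatrix},
\]
with stationary vector \((1,2,2,2)^\top\). Its eigenvalues near \(-0.176\pm0.861i\) lie on
the boundary of the region for all stochastic matrices of order four. With \(k\) equal arcs,
the same construction gives a convex combination of two consecutive powers of a cyclic
shift. One eigenvalue then runs along the boundary of \(\Pi_k\), the convex hull of the
\(k\)th roots of unity. Does turning a circle give the outermost eigenvalues for every
choice of weights?

For a positive vector \(w\) of length \(N\ge2\), define
\[
 D(w)=\bigcup_{\substack{A\ \mathrm{stochastic}\\ w^\top A=w^\top}}\sigma(A),
 \qquad
 d(w,\theta)=1-\max\{r\ge0:re^{i\theta}\in D(w)\},
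\]
where \(\sigma(A)\) is the spectrum. The set \(D(w)\) is compact. Mixing \(A\) with the
stochastic matrix whose rows are proportional to \(w^\top\) shows that it is star-shaped about
zero. Thus the depth \(d(w,\theta)\) describes the region.

The union of the sets \(D(w)\) of a fixed order was studied by Dmitriev and Dynkin
\cite{dd} and determined by Karpelevi\v c \cite{karp}. Verbeken and Ginis give its asymptotic
distance from the circle \cite{vgkarp}. For equal weights, Perfect and Mirsky asked whether
the region is \(\Pi_1\cup\dots\cup\Pi_N\) \cite{pm}. This is true through order four
\cite{pm,lpk} and false in order five \cite{mr}. Verbeken and Ginis proved it near the unit
circle in every order \cite{vglocal}, and globally for \(N=6\) and \(N\ge450\) \cite{vglarge}.
Kirkland posed the problem for an arbitrary prescribed \(w\) \cite{kirkland}. He showed that the
intersection of the regions is \([0,1]\), and he characterised the vectors \(w\) for which
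\(D(w)\) meets the unit circle away from \(1\).

Let \(J=(j_1,\ldots,j_p)\) be a nonempty list of distinct states. Cut \(\mathbb R/2\pi\mathbb Z\) into
consecutive half-open arcs \(I_1,\ldots,I_p\) with lengths proportional to
\(w_{j_1},\ldots,w_{j_p}\). The \emph{rotation matrix} of these arcs is
\[
 R_J(\theta)_{ab}=\frac{|(I_a+\theta)\cap I_b|}{|I_a|}.
\]
It is Ulam's discretisation \cite{ulam} of the rotation through \(\theta\). If we leave the states
outside \(J\) fixed, then \(w\) is stationary, so its eigenvalues belong to \(D(w)\). Put
\[
 d^*(w,\theta)=\min_J\dist\big(e^{i\theta},\sigma(R_J(\theta))\big),
 \qquad
 n(w)=\max_{S\ne\varnothing}\frac{w(S)^2}{\sum_{i\in S}w_i^2},
\]
where \(w(S)=\sum_{i\in S}w_i\). For equal weights \(n(w)=N\).

We say that \(\theta\) is of \emph{Roth type} if for every \(\eps>0\) there is a \(c>0\) with
\(|e^{ik\theta}-1|\ge ck^{-1-\eps}\) for all \(k\ge1\). Almost every angle is of Roth type,
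by the Borel--Cantelli lemma.

\begin{theorem}\label{thm:main}
Let \(\theta\) be of Roth type and let \(\eps>0\). There is a constant \(C\), depending only on
\(\theta\) and \(\eps\), such that for every \(N\ge2\) and every positive \(w\in\mathbb R^N\) the numbers
\(d=d(w,\theta)\), \(d^*=d^*(w,\theta)\) and \(n=n(w)\) satisfy
\begin{equation}\label{eq:main}
 |d^*-d|\le C\,d^{\,1+1/40}
 \qquad\text{and}\qquad
 C^{-1}n^{-3-\eps}\le d\le C\,n^{-3+\eps}.
\end{equation}
In particular \(d^*/d=1+O(n^{-1/14})\).
\end{theorem}

There is no hypothesis on the weights. They may range over any number of scales, and \(N\) may be
arbitrarily large compared with \(n\). The same number \(n\) governs the corner at \(1\).
For all stochastic matrices of order \(N\ge3\), the largest slope there is \(\cot(\pi/N)\)
\cite{dd,karp}.

\begin{theorem}\label{thm:corner}
For every positive \(w\), with \(n=n(w)\) and an absolute implied constant,
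\[
 \sup_{z\in D(w)\setminus\{1\}}\frac{|\Im z|}{1-\Re z}
   =\frac n\pi\big(1+O(n^{-1/14})\big).
\]
\end{theorem}

The left side is also the supremum of \(|\Im\lambda|/|\Re\lambda|\) over the nonzero eigenvalues of
Markov generators with stationary vector \(w\). Both theorems are asymptotic. We do not prove that
rotation matrices give the exact boundary, and we do not settle the Perfect--Mirsky question in the
orders left open by \cite{vglarge}.

The arguments for equal weights in \cite{vglocal,vglarge} start from a decomposition of \(A\) into
permutation matrices, which is not available here. We do take three ideas from those papers. We sum the
eigenvector equations over selected rows, we select the rows of largest modulus, and we count the
coordinates visited by a random orbit. In place of permutations we use a convex function built from a
monotone matching on the circle, as in optimal transport \cite{dss}.

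The proof begins with a construction. Any \(w\) contains almost \(n\) disjoint blocks of nearly equal
weight, and these give \(d\le Cn^{-3+\eps}\). An eigenvector for a boundary point therefore has too few
coordinates of appreciable weight to fill an annulus. It follows that some circle about zero is crossed
by very little mass. We list the states outside that circle by their arguments. The rotation matrix of
this list does asymptotically as well as the matrix we started from.

In Sections~\ref{sec:blocks}--\ref{sec:comparison} the angle \(\theta\) is fixed and of Roth type,
except in Example~\ref{ex:half}. The number \(\eps>0\) is arbitrarily small. Constants \(c,C\) and implied
constants depend only on \(\theta\) and \(\eps\), and may change between occurrences.

\section{Powers of an eigenvalue and blocks of equal weight}\label{sec:blocks}

\subsection{Returning to the ray}

For an integer \(K\ge1\), Dirichlet's theorem gives a reduced fraction \(a/q\) with \(q\le K\) and
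\(|q\theta-2\pi a|\le2\pi/K\). The Roth condition forces \(q\ge cK^{1-\eps}\). Every \(q\)th root of unity
is within \(2\pi/q\) of one of the first \(q\) powers of \(e^{i\theta}\). Hence the gaps between the points
\(e^{ik\theta}\), \(1\le k\le K\), have length at most \(CK^{-1+\eps}\). By the Roth condition they have
length at least \(cK^{-1-\eps}\).

\begin{lemma}\label{lem:ray}
If \(z\in D(w)\) and \(\delta=|z-e^{i\theta}|\), then \(d(w,\theta)\le\delta+C\delta^{5/4}\).
\end{lemma}

\begin{proof}
We may assume that \(\delta\) is small and that \(u_0=ze^{-i\theta}\) is not real. Choose
\(k\le\delta^{-1/3}\) with \(e^{ik\theta}=e^{i\alpha}\), where \(\delta^{1/4}\le|\alpha|\le2\delta^{1/4}\)
and \(\alpha\) and \(\Im u_0\) have opposite signs. Then
\(u_1=z^{k+1}e^{-i\theta}=e^{i\alpha}+O(\delta^{2/3})\). The point \((1-t)u_0+tu_1\) is real for some
\(0\le t\le C\delta^{3/4}\), and it is then at least \(1-\delta-Ct\delta^{1/2}\). If \(A\) realises \(z\), the
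matrix \((1-t)A+tA^{k+1}\) realises \(e^{i\theta}\) times this point.
\end{proof}

\subsection{Making the weights equal}

Let \(\ell\) be the largest number of weights in an interval of the form \((x,2x]\). Taking these states
for \(S\) gives \(n\ge\ell/4\). The weights that are at most \(x\) have sum at most \(2\ell x\). So
\(w(S)\le2\ell x+x^{-1}\sum_Sw_i^2\) for all \(S\) and \(x\), and minimising in \(x\) gives \(n\le8\ell\). Thus
\begin{equation}\label{eq:dyadic}
 \ell/4\le n\le8\ell,\qquad \sum_{w_i\le x}w_i\le8nx .
\end{equation}

\begin{example}[Equal arcs]\label{ex:equal}
Take \(q\) equal arcs and write \(q\theta/2\pi=k+u\), with \(k\) an integer and \(0\le u<1\). The rotation
matrix is circulant. With \(\zeta=e^{2\pi i/q}\), its eigenvalue on the vector \((\zeta^a)_a\) is
\((1-u)\zeta^k+u\zeta^{k+1}\). This is \(\E e^{i\xi}\) for a random variable \(\xi\) of mean \(\theta\).
Its distance from \(e^{i\theta}\) is at most half the variance of \(\xi\), that is, at most
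\(2\pi^2u(1-u)/q^2\).
\end{example}

To use this example for unequal weights, we group the states. A sunflower is a family of sets whose pairwise
intersections all coincide. Removing that intersection leaves its disjoint petals. Erd\H os and Rado proved
that any family of more than \(k!(p-1)^k\) sets of size \(k\) contains a sunflower with \(p\) members \cite{er}.
Its use for equal subset sums goes back to Erd\H os and S\'ark\"ozy \cite{es}.

\begin{lemma}\label{lem:upper}
We have \(d(w,\theta)\le Cn^{-3+\eps}\).
\end{lemma}

\begin{proof}
We may assume that \(\ell\) is large and that \(\ell\) weights lie in \((1,2]\). Fix a large integer \(k\),
depending on \(\eps\). Sort the \(k\)-element sets of these states by total weight into \(k\ell^6\) intervals of
length \(\ell^{-6}\). One interval receives at least \(c\ell^{k-6}\) sets. They contain a sunflower with \(p\)
members, where \(c\ell^{1-6/k}\le p\le\ell\). Its petals are nonempty and their weights differ by at most
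\(\ell^{-6}\).

Choose \(q\) with \(cp^{1-\eps}\le q\le p\) and \(\dist(q\theta/2\pi,\mathbb Z)\le1/p\). Take \(q\) petals
\(S_1,\ldots,S_q\), and let \(R\) be the rotation matrix for arcs proportional to their weights. Set
\(A_{ij}=R_{ab}w_j/w(S_b)\) for \(i\in S_a\), \(j\in S_b\), and leave all other states fixed. Then \(w\) is
stationary for \(A\), and \(\sigma(R)\subseteq\sigma(A)\).

Let \(R_0\) be the matrix for \(q\) equal arcs. The endpoints of the two partitions differ by \(O(\ell^{-6})\).
So the entries of \(R-R_0\) are \(O(q\ell^{-6})\), and \(\|R-R_0\|_2=O(q^2\ell^{-6})\). Since \(R_0\) is normal,
the eigenvalues along the segment from \(R_0\) to \(R\) stay in the \(q\) disks of radius \(\|R-R_0\|_2\) about
\(\sigma(R_0)\). By continuity, each eigenvalue of \(R_0\) is within \(2q\|R-R_0\|_2=O(\ell^{-3})\) of an
eigenvalue of \(R\). Example~\ref{ex:equal} now gives a point of \(D(w)\) within \(C/(pq^2)+C\ell^{-3}\) of
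\(e^{i\theta}\). Apply Lemma~\ref{lem:ray} and \eqref{eq:dyadic}.
\end{proof}

\section{The eigenvalue of a rotation matrix}\label{sec:rotation}

\subsection{Angles that are almost invariant}

The discrepancy \(\disc\mu\) of a probability measure on \(\mathbb R/2\pi\mathbb Z\) is the supremum of
\(|\mu(I)-|I|/2\pi|\) over arcs \(I\). With \(\hat\mu(k)=\int e^{ikx}\,d\mu\), the Erd\H os--Tur\'an
inequality \cite[Chapter~2]{kn} states that, for all \(K\ge1\) and an absolute \(C\),
\begin{equation}\label{eq:ET}
 \disc\mu\le C\Big(\frac1K+\sum_{1\le k\le K}\frac{|\hat\mu(k)|}{k}\Big).
\end{equation}
We write \(\|\mu-\nu\|\) for the total variation norm.

\begin{lemma}\label{lem:disc}
Let \(X\) be a random angle with law \(\mu\), let \(T\) be a real random variable, and let \(\nu\) be the law of
\(X+\theta+T\). Suppose \(0<\kappa\le1\) and
\[
 \E T^2=O(\kappa),\qquad \E|\E(T\mid X)|=O(\kappa^{2/3}),\qquad \|\mu-\nu\|=O(\kappa^{2/3}).
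\]
Then \(\disc\mu=O(\kappa^{1/3-\eps})\). The same holds with \(-\theta\) in place of \(\theta\).
\end{lemma}

\begin{proof}
Expanding \(e^{ikT}\) gives \(\hat\nu(k)=e^{ik\theta}\hat\mu(k)+O(k\kappa^{2/3}+k^2\kappa)\). For
\(k\le K=\kappa^{-1/3}\) it follows that \(|e^{ik\theta}-1||\hat\mu(k)|\le Ck\kappa^{2/3}\). The points
\(e^{ik\theta}\), \(0\le k\le K\), are \(cK^{-1-\eps}\) apart, so
\(\sum_{1\le k\le K}|e^{ik\theta}-1|^{-1}\le CK^{1+\eps}\log 2K\). Substitute in \eqref{eq:ET}.
\end{proof}

A \emph{lift} is a nondecreasing function \(\phi:\mathbb R\to\mathbb R\) with \(\phi(y+2\pi)=\phi(y)+2\pi\).
From now on \(Y\) is uniform on \([0,2\pi)\). Let \(\mu\) be the law of the angle \(\phi(Y)\). For
\(y<y'<y+2\pi\), the arc \([\phi(y),\phi(y')]\) has mass at least \((y'-y)/2\pi\). Therefore
\begin{equation}\label{eq:lift}
 \sup_y(\phi(y)-y)-\inf_y(\phi(y)-y)\le2\pi\disc\mu .
\end{equation}

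\subsection{A phase for each arc}

Fix arcs \(I_1,\ldots,I_p\) of lengths \(2\pi m_a\), with rotation matrix \(R\), and put \(m=\max m_a\).
We repeat the partition periodically along \(\mathbb R\). A vector in \(\mathbb C^p\) is regarded as a periodic
step function, so \((Rv)_a\) is the average of \(v(y+\theta)\) over \(I_a\).

The lifts \(\gamma\) that are constant on each arc and satisfy \(\E(\gamma(Y)-Y)=0\) form a compact convex set.
Averaging \(\gamma(y-\theta)+\theta\) over each arc maps this set continuously into itself. Let \(\gamma\) be a
fixed point, and define
\begin{equation}\label{eq:V}
 \Delta(y)=\gamma(y)-\gamma(y-\theta)-\theta,\qquad V=\tfrac12\E\Delta(Y)^2 .
\end{equation}
The periodic function \(\Delta\) has mean zero on every arc.

For \(b(y)=\gamma(y)-y\) we have \(b(y-\theta)=b(y)-\Delta(y)\). Taking mean squares gives
\(\E\Delta^2=2\E b\Delta\). On each arc \(b\) is within \(\pi m\) of a constant, so
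\(\E\Delta^2\le2\pi m\E|\Delta|\). This proves the first inequality in
\begin{equation}\label{eq:gamma}
 V\le2\pi^2m^2,\qquad |\gamma(y)-y|\le CV^{1/3-\eps}.
\end{equation}
For the second, note that the angles \(\gamma(Y)\) and \(\gamma(Y)-\theta-\Delta(Y)\) have the same law, and use
Lemma~\ref{lem:disc} and \eqref{eq:lift}. That law has finite support and cannot be invariant under an irrational
rotation. Hence \(V>0\).

\subsection{An eigenvector in convex position}

The number \(V\) is the loss of modulus that one expects from the random error \(\Delta\). To obtain an actual
eigenvalue we use compound matrices, in the manner of Gantmacher and Krein \cite{gk}.

\begin{lemma}\label{lem:eigenvalue}
There is an \(m_0>0\), depending only on \(\theta\), such that for \(m\le m_0\) the matrix \(R\) has an
eigenvalue \(e^{i\theta}(1-V+O(V^{5/4}))\).
\end{lemma}

\begin{proof}
Let \(B\) be stochastic with stationary vector \((m_a)\), and let \(\beta\) be the largest absolute row sum of
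\(B-R\). Suppose first that \(Bv=zv\), where \(v_1,\ldots,v_p\) are the vertices of a convex polygon in cyclic order.
Suppose also that \(|z-e^{i\theta}|\le\delta\) and \(\beta\le\delta\), with \(\delta\) small. We claim that
\begin{equation}\label{eq:rayleigh}
 ze^{-i\theta}=1-V\big(1+O(\delta^{1/4}+V^{1/4})\big)+O(\beta).
\end{equation}

Scale so that \(\max|v_a|=1\). The polygon contains every \(z^kv_a\). Using \(k\le\delta^{-1/3}\), we see that it
comes within \(O(\delta^{1/4})\) of every point of the unit circle. It therefore contains a disk about zero of radius
\(1-O(\delta^{1/4})\), and all its vertices have modulus \(1-O(\delta^{1/4})\).

Choose \((a,b)\) with probability \(m_aB_{ab}\) and put \(u=v_b/(e^{i\theta}v_a)\). Then
\(\E(u\mid a)=ze^{-i\theta}\), and
\[
 \E|v_b-e^{i\theta}v_a|^2=2\big(1-\Re(ze^{-i\theta})\big)\E|v_a|^2\le2\delta .
\]
The principal argument satisfies \(|\arg u|\le C|u-1|\) and \(|\arg u-\Im u|\le C|u-1|^2\).
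So Lemma~\ref{lem:disc} applies to \(X=\arg v_a\) and \(T=\arg u\), with \(\kappa=\delta\). The arguments of the
vertices go once around the circle monotonically. By \eqref{eq:lift}, after rotating \(v\) we have
\(v(y)=e^{\pm iy}+O(\delta^{1/4})\). Applying \(R\) gives \(z=e^{\pm i\theta}+O(\delta^{1/4})\), so the sign is
positive. Now
\[
 \E[e^{-i\gamma}Rv]=\E[e^{-i\gamma(Y-\theta)}v(Y)]=e^{i\theta}\,\E[e^{i\Delta}e^{-i\gamma}v].
\]
The left side is \(z\E[e^{-i\gamma}v]+O(\beta)\). By \eqref{eq:gamma}, \(\Delta=O(V^{1/4})\) and
\(e^{-i\gamma}v=1+O(\delta^{1/4}+V^{1/4})\). The last function is constant on each arc, so the linear term of
\(e^{i\Delta}\) contributes nothing. This proves \eqref{eq:rayleigh}.

We next find such eigenvectors. Write \(\Lambda^3R\) for the matrix of \(3\times3\) minors of \(R\). Choose
independent uniform points in the three arcs indexing the rows of a minor. The minor is the expected determinant of the
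zero--one matrix that records where their rotations land. A rotation preserves cyclic order, and a cyclic permutation of
three objects is even. So this determinant is \(0\) or \(1\), and \(\Lambda^3R\ge0\). Triples that are almost equally
spaced show that \(\Lambda^3R\ne0\) when \(m<1/3\).

With indices taken modulo \(p\), let
\begin{equation}\label{eq:Q}
 (Qv)_a=(v_{a+1}-v_a)/m_a .
\end{equation}
For \(t>0\), the matrix \(e^{tQ}\) is positive and stochastic, with stationary vector \((m_a)\). The off-diagonal
entries of the generator of \(\Lambda^3e^{tQ}\) move one of three indices to the next place, if that place is vacant.
These entries are positive, again because cyclic permutations of three objects are even. Any triple can reach any other
by such moves, so \(\Lambda^3e^{tQ}\) is positive. Thus \(B=e^{tQ}Re^{tQ}\) and \(\Lambda^3B\) are both positive.

Order the eigenvalues of \(B\) by modulus. Perron's theorem for these two matrices gives
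\(1=\lambda_1>|\lambda_2|\ge|\lambda_3|>|\lambda_4|\). If \(z\in\{\lambda_2,\lambda_3\}\) is not real and has
eigenvector \(v\), then \(\mathbf 1\wedge\Re v\wedge\Im v\) is a Perron vector of \(\Lambda^3B\), up to sign. Its
entries are twice the signed areas of the triangles \(v_av_bv_c\), \(a<b<c\). These all have the same strict sign, so
the coordinates of \(v\) are the vertices of a convex polygon in cyclic order.

Finally, move the lengths linearly from \(p\) equal arcs to the given arcs. The bound \(m\le m_0\) holds throughout,
and \(\beta\to0\) uniformly as \(t\to0\). The distance from \(e^{i\theta}\) to \(\{\lambda_2,\lambda_3\}\) varies
continuously. For equal arcs the eigenvector \((e^{2\pi ia/p})_a\) has positive areas, so it belongs to \(\lambda_2\) or
\(\lambda_3\). The distance therefore starts at \(O(m_0+\beta)\). Fix a small \(\delta_0<|\sin\theta|\). Whenever the
distance is at most \(\delta_0\), equation \eqref{eq:rayleigh} shows that it is at most \(2V+O(\beta)\). By
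\eqref{eq:gamma} this is below \(\delta_0/2\) if \(m_0\) and \(t\) are small. Hence the bound \(2V+O(\beta)\) persists
up to the given arcs. For these arcs, use \eqref{eq:rayleigh} with \(\delta=3V\) and let \(t\to0\).
\end{proof}

\section{The eigenvector equation on the outer rows}\label{sec:rows}

The coordinates of largest modulus may carry a negligible part of the weight. We therefore choose a scale that takes
both quantities into account. Given \(v\ne0\) and \(0<h<1/10\), write \(s_i=|v_i|\) and
\(W(s)=w(\{i:s_i\ge s\})\). Scale \(v\) and \(w\) so that \(s^{1/h}W(s)\) has maximum \(1\), attained at \(s=1\). Then
\begin{equation}\label{eq:scale}
 W(1)=1,\qquad W(s)\le s^{-1/h}\quad(s>0).
\end{equation}
Put \(s_*=1-3h\). Integrating \eqref{eq:scale} gives
\begin{equation}\label{eq:moments}
 \sum_iw_i\max(s_i-1,0)\le2h,\qquad \sum_{s_i\ge s_*}w_is_i^2\le C .
\end{equation}

From here to the end of the proof of Theorem~\ref{thm:main}, let \(A\) realise the boundary point in direction
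\(\theta\). Thus
\[
 Av=(1-\kappa)e^{i\theta}v,\qquad \kappa=d(w,\theta).
\]
We have \(\kappa>0\), since a unimodular eigenvalue of a stochastic matrix is a root of unity. We assume that \(\kappa\) is
small and take \(h=\kappa^{1/40}\).

For \(k\ge1\), the flow \(F^k_{ij}=w_i(A^k)_{ij}\) has both marginals equal to \(w\). Let
\(\tau^k_{ij}\in(-\pi,\pi]\) be the angle from \(e^{ik\theta}v_i\) to \(v_j\), taken as zero if either point is zero.
Let \(H_s=\{i:s_i>s\}\). A pair \((i,j)\) \emph{crosses} \(s\) if exactly one of its states is in \(H_s\). Row \(i\) of
the eigenvector equation for \(A^k\) reads
\begin{equation}\label{eq:row}
 \sum_jF^k_{ij}s_j\exp(\mathrm i\tau^k_{ij})=(1-\kappa)^kw_is_i\qquad(s_i>0).
\end{equation}
Add the real parts over \(i\in H_s\). The flow into \(H_s\) equals the flow out of it, so
\[
 \sum_{j\in H_s}w_js_j-\sum_{i\in H_s}\sum_jF^k_{ij}s_j
   =\sum_{(i,j)\text{ crosses }s}F^k_{ij}|s_j-s| .
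\]
We obtain
\begin{equation}\label{eq:level}
 \sum_{i\in H_s}\sum_jF^k_{ij}s_j(1-\cos\tau^k_{ij})
 +\sum_{(i,j)\text{ crosses }s}F^k_{ij}|s_j-s|
 \le k\kappa\sum_{i\in H_s}w_is_i .
\end{equation}

The first sum measures angular errors and the second measures radial errors. Define
\[
 e^k_{ij}=\begin{cases}
   (s_i-s_j)^2+(\tau^k_{ij})^2,& s_j\ge s_*,\\
   (s_i-s_*)^2,& s_j<s_*.
 \end{cases}
\]
Use the first sum at \(s=s_*\), and integrate the second over \(s\ge s_*\). With \eqref{eq:moments} this gives
\begin{equation}\label{eq:energy}
 \sum_{s_i>s_*}\sum_jF^k_{ij}e^k_{ij}\le Ck\kappa .
\end{equation}

\section{A circle that little mass crosses}\label{sec:cut}

Since \(N\) is unrestricted, there need not be a useful gap between the moduli \(s_i\). We look instead for a range of
moduli with small total weight. A range with larger weight contains a coordinate whose successive rotations are mostly
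close to other coordinates. Lemma~\ref{lem:upper} limits how often this can happen.

\begin{lemma}\label{lem:cut}
There is an \(s\in[1-2h,1-h]\) such that
\(\sum_{i\in H_s,\,j\notin H_s}F^1_{ij}\le C\kappa^{0.7}\).
\end{lemma}

\begin{proof}
Lemma~\ref{lem:upper} gives \(n\le C\kappa^{-1/3-\eps}\). Call a state \(j\) light if \(w_j<\kappa\), and heavy if
\(w_j\ge\kappa\) and \(s_j\ge s_*\). By \eqref{eq:dyadic}, the light states have total weight at most
\(C\kappa^{0.66}\). The heavy weights lie between \(\kappa\) and \(C\), so the number of heavy states is at most
\begin{equation}\label{eq:heavy}
 Cn\log(1/\kappa)\le C\kappa^{-0.34}.
\end{equation}

Put \(\delta=\kappa^{0.19}\). In \([1-2h,1-h]\) choose \(L\ge ch/\delta\) intervals of length \(\delta\), at distance at
least \(10\delta\) from one another. The weight of an interval is the weight of the states whose modulus lies in it.
Choose an integer \(K\) with \(c\delta^{-1+\eps}\le K\le\delta^{-1}\) such that the points \(e^{ik\theta}\),
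\(1\le k\le K\), are at least \(20\delta\) apart.

For \(s_i\) in one of the intervals, call \((i,k)\) good if some heavy \(j\) satisfies
\(|v_j-e^{ik\theta}v_i|\le2\delta\), and bad otherwise. If \(e^k_{ij}<\delta^2\), then \(s_j\ge s_*\), because
\(\delta<h\), and \(v_j\) is within \(2\delta\) of \(e^{ik\theta}v_i\). So for a bad pair every \(j\) is light or has
\(e^k_{ij}\ge\delta^2\). By \eqref{eq:energy}, for each \(k\le K\) the states \(i\) with \((i,k)\) bad have total weight at most
\[
 Ck\kappa/\delta^2+C\kappa^{0.66}\le C_1\kappa/\delta^3 .
\]

Suppose every interval has weight at least \(2C_1\kappa/(\delta^3L)\). Draw one state from each interval, with
probability proportional to its weight. For each \(k\), the expected number of bad pairs is at most \(L/2\). Some draw
therefore has at least \(KL/2\) good pairs. The corresponding points \(e^{ik\theta}v_i\) are at least \(10\delta\) apart,
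so they require distinct heavy states. But \(KL/2\ge ch\delta^{-2+\eps}\ge c\kappa^{-0.35}\), contrary to
\eqref{eq:heavy}.

Thus one interval has weight at most \(C\kappa/(\delta^2h)\). Put \(\rho=\kappa^{0.3}\). This interval contains an
interval \((s-\rho,s+\rho)\) of weight at most \(C\kappa\rho/(\delta^3h)=C\kappa^{0.705}\). That weight bounds the flow
from \(H_s\) to the states with \(s-\rho<s_j\le s\). By \eqref{eq:level}, the flow to the states with \(s_j\le s-\rho\) is
at most \(C\kappa/\rho=C\kappa^{0.7}\).
\end{proof}

\section{The comparison with a rotation}\label{sec:comparison}

Suppose that masses \(m_1,\ldots,m_p\) sit on a circle in this cyclic order. How much error is needed to move them
through \(\theta\) on average while preserving their distribution? The next lemma gives a test function that bounds half
the mean squared error from below by the number \(V\) of \eqref{eq:V}. The bound does not depend on the positions of
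the masses.

\begin{lemma}\label{lem:test}
Let \(\gamma\) and \(V\) belong to a partition into arcs. Let \(\phi\) be a lift that is constant on each arc, and suppose
\(|\phi(y)-y|\le\eta\) and \(|\gamma(y)-y|\le\eta\) for all \(y\). There is a \(2\pi\)-periodic function \(g\), with
\(g(0)=0\) and Lipschitz constant at most \(4\eta\), such that \(g(x)+x^2/2\) is convex and
\[
 \E g(\phi(Y)+\theta)-\E g(\phi(Y))\ge V .
\]
\end{lemma}

\begin{proof}
Put \(\xi(y)=\gamma(y-\theta)+\theta\) and \(P(x)=\sup\{\xi(y):\phi(y)\le x\}\). Then \(P\) is a lift and
\(|P(x)-x|\le2\eta\). By monotonicity, \(P(x)\le\xi(y)\) for \(x<\phi(y)\), and \(P(x)\ge\xi(y)\) for \(x\ge\phi(y)\).
Let \(c_0\) be the mean of \(P(x)-x\) over a period, and set
\[
 g(x)=\int_0^x\big(P(t)-t-c_0\big)\,dt .
\]
This function is periodic and has the stated Lipschitz bound. The function \(g(x)+x^2/2\) is convex and has the
subgradient \(\xi(y)-c_0\) at \(\phi(y)\). For every \(x\), it follows that
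\[
 g(x)-g(\phi(y))\ge\tfrac12\big(\phi(y)-\xi(y)+c_0\big)^2-\tfrac12\big(x-\xi(y)+c_0\big)^2 .
\]
Take \(x=\phi(y-\theta)+\theta\). In terms of the periodic function \(Z=\phi-\gamma+c_0\), the right side is
\[
 \tfrac12\big(Z(y)+\Delta(y)\big)^2-\tfrac12Z(y-\theta)^2 .
\]
On each arc \(Z\) is constant and \(\Delta\) has mean zero. The average of this expression is therefore \(V\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound for \(d\) is Lemma~\ref{lem:upper}. Since \(d^*\le2\) and \(n\ge1\), the other inequalities in
\eqref{eq:main} need proof only for small \(\kappa=d\). We use the notation of Section~\ref{sec:rows} and take
\(H=H_s\) from Lemma~\ref{lem:cut}. Note that \(w(H)\ge1\).

Choose a pair \((i,j)\) with \(i\in H\), with probability \(F^1_{ij}/w(H)\). Let \(X=\arg v_i\). Put
\(T=\tau^1_{ij}\) if \(s_j\ge s_*\), and \(T=0\) otherwise. Equations \eqref{eq:level} and \eqref{eq:moments} give
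\begin{equation}\label{eq:cos}
 \E(1-\cos T)\le\frac{1+2h}{1-3h}\,\kappa .
\end{equation}
By \eqref{eq:row}, the quantity \((s_j/s_i)\sin\tau^1_{ij}\) has mean zero given \(i\). If \(s_j\ge s_*\), it differs from
\(T\) by at most \(Ce^1_{ij}\). If \(s_j<s_*\), the difference is at most \(1\le e^1_{ij}/h^2\). Hence \eqref{eq:energy} gives
\begin{equation}\label{eq:drift}
 \E|\E(T\mid X)|\le C\kappa/h^2=C\kappa^{0.95}.
\end{equation}
Let \(\mu\) and \(\nu\) be the laws of \(X\) and \(X+\theta+T\). When \(j\in H\), the latter angle is \(\arg v_j\).
The part of \(\nu\) that comes from this event is dominated by \(\mu\), because \(w\) is stationary. By
Lemma~\ref{lem:cut},
\begin{equation}\label{eq:tv}
 \|\mu-\nu\|\le C\kappa^{0.7}.
\end{equation}
Lemma~\ref{lem:disc} now shows that \(\disc\mu\le C\kappa^{1/3-\eps}\).

Let \(J\) list \(H\) in order of increasing argument, with ties broken arbitrarily. For its arcs,
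\(m=\max_Hw_i/w(H)\le\disc\mu\). Taking \(S=H\) in the definition of \(n\) gives
\(n\ge1/m\ge c\kappa^{-1/3+\eps}\). This is the lower bound for \(d\).

The arguments of the coordinates define a lift \(\phi\), constant on the arcs, such that \(\phi(Y)\) has law \(\mu\).
Rotate \(v\) so that \(\E(\phi(Y)-Y)=0\). Put \(U=\max(\kappa,V)\), which is small by \eqref{eq:gamma}. By
\eqref{eq:lift} and \eqref{eq:gamma}, Lemma~\ref{lem:test} applies with \(\eta=CU^{0.33}\). Let \(g'\) be the right
derivative of the resulting function. For \(|t|\le\pi\), convexity and the Lipschitz bound give
\[
 g(x)+g'(x)t-g(x+t)\le\min(t^2/2,\,8\eta|t|)\le(1+C\eta)(1-\cos t).
\]
For the last inequality, use the first term of the minimum when \(|t|\le\sqrt\eta\), and the second otherwise.
Take \(x=X+\theta\) and \(t=T\), and average. We get
\[
 V\le\E g(X+\theta)-\E g(X)
  \le(1+C\eta)\E(1-\cos T)+4\eta\,\E|\E(T\mid X)|+C\eta\|\mu-\nu\| .
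\]
By \eqref{eq:cos}--\eqref{eq:tv}, the right side is at most \(\kappa+CU^{1+1/40}\). So
\(U\le\kappa+CU^{1+1/40}\). As \(U\) is small, this gives first \(U\le2\kappa\) and then
\(V\le\kappa+C\kappa^{1+1/40}\).

Lemma~\ref{lem:eigenvalue}, applied to \(R_J(\theta)\), yields \(d^*\le d+Cd^{1+1/40}\). In the other direction,
Lemma~\ref{lem:ray} yields \(d\le d^*+C(d^*)^{5/4}\le d^*+Cd^{5/4}\). This proves \eqref{eq:main}. The last assertion
follows because \(3/40>1/14\).
\end{proof}

Some condition on \(\theta\) is needed for the comparison between \(d\) and \(d^*\).

\begin{example}[A half turn with unequal weights]\label{ex:half}
Let \(\theta=\pi\) and \(w=(1+t,1,3)^\top\), with \(t>0\) small. The list \((1,2)\) gives the eigenvalue \(-1/(1+t)\).
In a list containing the third state, all other arcs are carried into its arc, and every eigenvalue is real and at least
\(-(2+t)/3\). Thus \(d^*=t/(1+t)\).

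Now take the symmetric flow with \(F_{12}=1\), \(F_{13}=t\), \(F_{33}=3-t\) and no other entries on or above the diagonal.
The matrix \(A_{ij}=F_{ij}/w_i\) is self-adjoint for the inner product weighted by \(w\). Its Rayleigh quotient at
\((1,-1,0)^\top\) is \(-2/(2+t)\), so \(d\le t/(2+t)\). Here sending the surplus mass towards the origin costs only about
half as much as the best rotation.
\end{example}

\section{The corner at \texorpdfstring{\(1\)}{1}}\label{sec:corner}

Near \(1\) the answer depends only on a sum of squared weights. A smooth radial cutoff is then enough, and we do not need
Lemma~\ref{lem:cut}. All constants in this section are absolute.

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
For the lower bound we may assume that \(n\) is large. Take a set \(S\) attaining \(n\), with normalised weights \(m_a\).
Then \(\sum m_a^2=1/n\) and \(m_a\le n^{-1/2}\). The eigenvalues of the generator \(Q\) in \eqref{eq:Q} are the solutions
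of \(\prod(1+\lambda m_a)=1\). For \(|\lambda|\le10\),
\[
 \sum_a\log(1+\lambda m_a)=\lambda-\frac{\lambda^2}{2n}+O(n^{-3/2}).
\]
By Rouch\'e's theorem this equals \(2\pi i\) at a point \(\lambda=2\pi i-2\pi^2/n+O(n^{-3/2})\). For small \(t>0\), the
matrix \(I+tQ\) is the rotation matrix for the angle \(2\pi t\). Its eigenvalue \(1+t\lambda\) has slope
\((n/\pi)(1+O(n^{-1/2}))\).

For the upper bound, let \(Av=zv\) with \(z=1+\beta(i-\kappa)\) and \(\beta,\kappa>0\). By conjugation this covers every
nonreal eigenvalue. Its slope is \(1/\kappa\). We may assume that \(\kappa\) is small and that \(\kappa\le\pi/n\). Put
\(h=\kappa^{1/14}\), and normalise as in \eqref{eq:scale}. It suffices to prove \(\pi/n\le(1+Ch)\kappa\).

Let \(M=h^{-3}\), \(b=1-h^2\) and \(\psi(s)=s^M/(s^M+b^M)\). Then \(s\psi'=M\psi(1-\psi)\). Call a periodic Lipschitz
function \(g\) admissible if \(|g|,|g'|\le h^4/4\) and \(g''\ge-1+h\) in the sense of distributions. We claim that
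\[
 f(se^{ix})=\int_0^s\psi(t)\,dt+s\psi(s)g(x)
\]
is then convex on \(\mathbb C\). By smoothing, it is enough to treat smooth \(g\). In the radial and angular unit
directions, the Hessian is
\[
 \begin{pmatrix}
  \psi'\big(1+(1+M(1-2\psi))g\big)&\psi'g'\\[2pt]
  \psi'g'&(\psi/s)(1+g+g'')+\psi'g
 \end{pmatrix}.
\]
Its diagonal entries are at least \(\psi'/2\) and \(h\psi/(2s)\ge h^4\psi'/2\). Their product is at least
\((\psi'g')^2\). Since \(f\) is \(C^2\) at the origin, the claim follows.

Jensen's inequality in each row and stationarity give \(\sum_jw_jf(zv_j)\le\sum_jw_jf(v_j)\). By convexity, the one-sided
derivatives of \(f\) at \(v_j\) in the directions \((i-\kappa)v_j\) have weighted sum at most zero. At \(v_j=se^{ix}\) this
derivative is
\[
 s\psi(s)\Big(g'(x)-\kappa\big(1+(1+M(1-\psi(s)))g(x)\big)\Big),
\]
where \(g'\) is the right derivative. Let \(Z=\sum_jw_js_j\psi(s_j)\), and let \(\mu\) put mass \(w_js_j\psi(s_j)/Z\) at
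\(\arg v_j\) for each \(j\). We have shown that
\begin{equation}\label{eq:admissible}
 \int g'\,d\mu\le(1+h)\kappa\qquad\text{for every admissible }g .
\end{equation}

The functions \(h^4\cos(kx+\alpha)/(4k^2)\) are admissible, so \(|\hat\mu(k)|\le Ck\kappa/h^4=Ckh^{10}\). With
\(K=h^{-5}\), inequality \eqref{eq:ET} gives \(\disc\mu\le Ch^5\). Let \(G\) be the right-continuous periodic function of mean
zero that has slope \(-1\) between the atoms of \(\mu\) and jumps by \(2\pi\mu(\{x\})\) at each atom \(x\). Then
\(|G|\le Ch^5\), so \(g(x)=(1-h)\int_0^xG\) is admissible. The total change of \(G^2/2\) around the circle is zero, and its
continuous part is \(-\int G=0\). Hence the mean of the two one-sided limits of \(G\) has \(\mu\)-integral zero, and
\(\int G\,d\mu=\pi\sum_x\mu(\{x\})^2\). By \eqref{eq:admissible},
\begin{equation}\label{eq:atoms}
 \pi\sum_x\mu(\{x\})^2\le(1+Ch)\kappa .
\end{equation}

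It remains to remove the cutoff. From \eqref{eq:scale} and \(\psi\le\min((s/b)^M,1)\) we get
\[
 Z=\int_0^\infty(s\psi)'W\,ds\le\frac1h\int_0^\infty\psi(s)s^{-1/h}\,ds
  \le\frac{b^{1-1/h}}h\Big(\frac1{M+1-1/h}+\frac1{1/h-1}\Big)\le1+Ch .
\]
For \(s\ge1\) we have \(s\psi(s)\ge1-h\). The set \(S=\{j:s_j\ge1\}\) has weight one, so
\[
 \sum_x\mu(\{x\})^2\ge(1-Ch)\sum_{j\in S}w_j^2\ge\frac{1-Ch}n .
\]
Together with \eqref{eq:atoms}, this proves the upper bound.
\end{proof}

\end{document}
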